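\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{{\textstyle\frac12}}
\def\di{\partial}
\def\ii{{\rm i}}
\def\Re{\mathop{\rm Re}}
\def\dv{\mathop{\rm div}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sA{\overset{\bullet}{A}{}}
\def\cA{\overset{\circ}{A}{}}
\def\sK{\overset{\bullet}{K}{}}
\def\sS{\overset{\bullet}{S}{}}
\def\sD{\overset{\bullet}{\cal D}}
\def\sJ{\overset{\bullet}{\cal J}{}}
\def\K{{\cal K}}

\begin{document}

\centerline{\bf A VARIATIONAL PRINCIPLE FOR THE INERTIAL}
\centerline{\bf SPIN CONNECTION AND POSITIVE NOETHER CHARGES}
\centerline{\bf IN TELEPARALLEL EQUIVALENT OF GR}
\smallskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
The covariant Noether charges of the Teleparallel Equivalent of General Relativity (TEGR) depend on a flat (inertial) spin connection. The usual way to fix it, `switching off' gravity, is ambiguous. We require instead that the charge on a given sphere, for a given timelike displacement vector $\xi$, be stationary among all flat Lorentz connections. We show that this condition is a complex Gauss-Codazzi system for the metric $\gamma_{\mu\nu}=\xi_\mu\xi_\nu-\xi^2g_{\mu\nu}$ on the sphere. If $\gamma$ has positive curvature, the system has exactly two solutions, which are mirror images of each other. This determines the connection along the sphere, and the charge, in an arbitrary spacetime. The Brown-York, Liu-Yau and Wang-Yau energies arise as special cases, and their isometric embeddings are derived from the principle. We extend the positivity theorems for these energies to displacement vectors of variable norm, and thereby to spheres whose own Gauss curvature changes sign. For the stationary Killing vector of the Kerr black hole we find the connection and the charge in closed form on every Boyer-Lindquist sphere outside the ergoregion.
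\end{abstract}

\section{Introduction}

One attraction of the Teleparallel Equivalent of General Relativity (TEGR) is that its conservation laws can be written in tensorial form. Emtsova, Petrov and Toporensky \cite{EPT} obtained from the Noether theorem a current, a superpotential and a charge for each displacement vector $\xi$; see also the earlier work \cite{OR}. These quantities are coordinate covariant and invariant under local Lorentz rotations. However, they contain the inertial spin connection, which the field equations leave free. In \cite{EPT} it is taken to be the limit of the Levi-Civita connection when the parameters of a solution are sent to values at which the curvature vanishes.

This `switching off' rule was later found to be ambiguous. Different starting tetrads give different charges already for the Schwarzschild solution \cite{EKPT}, and a suitable connection is now sought separately for each solution and each observer, see \cite{Kerr} and the review \cite{Review}. Other proposals ask the gravitational energy-momentum to vanish \cite{BHK,Koivisto}, or prescribe the fall-off of torsion at infinity \cite{KS}. We know of no general existence and uniqueness theorem for the first, and the second does not restrict the connection on a finite surface.

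We ask three things of a principle for the connection. It has to 1) use only the metric, the surface of integration and $\xi$, with no symmetry, parameters or asymptotic region; 2) have a solution and give a unique charge; 3) give a non-negative energy for a natural class of $\xi$ when matter obeys the dominant energy condition.

The closest results belong to the theory of quasi-local mass. The energies of Brown and York \cite{BY}, Liu and Yau \cite{LY}, and Wang and Yau \cite{WY} postulate an isometric embedding of the surface into flat space. Positivity theorems for them are proved in \cite{ST,LY,WY}. Chen, Liu, Nester and Sun \cite{CLNS} proposed to select a reference by making the energy critical, and we take this idea from them. They first impose isometric matching, which fixes four of the six Lorentz parameters, and then vary the other two; Liu and Yu \cite{LiuYu} related the outcome to the Wang-Yau energy. In these energies $\xi$ is a translation of the reference space, so it has unit norm and its tangential part is a gradient. The stationary Killing vector of a rotating black hole has neither property. The holomorphic spinors of Dougan and Mason \cite{DM} give a different, non-variational choice of frame on a generic sphere, which does not refer to $\xi$.

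Here we keep an arbitrary timelike $\xi$ fixed, impose no matching, and vary all six parameters. We find all the stationary points of the charge under one curvature condition. The resulting principle meets requirements 1) and 2) under that condition, and it meets 3) for the vectors described in section \ref{Positivity}.

In section \ref{Prelim} we recall the charge of \cite{EPT} and describe its dependence on the connection. In section \ref{Principle} we formulate the principle and prove existence and uniqueness. The key step is an extension of the Cohn-Vossen rigidity theorem to complex second fundamental forms.

In section \ref{Positivity} we prove positivity. In section \ref{Comparison} we compare the construction with those based on a reference embedding.

In section \ref{Applications} we treat spherically symmetric spacetimes and the Kerr black hole. Section \ref{Conclusion} lists the results and their limits. Appendix \ref{Equality} settles the case of zero energy.

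\section{Preliminaries}\label{Prelim}

\subsection{Definitions and notations}

All objects are smooth. Spacetime is oriented and time oriented, and has a global tetrad. The metric $g=\langle\cdot,\cdot\rangle$ has signature $(-+++)$, and $\kappa=8\pi$, $\varepsilon_{0123}=1$. Indices run as follows: $a,b,c,d=0,\dots,3$; $i,j,l=1,2,3$; $I,J=1,2$. The tetrad one-forms are $h^a$ and the dual vectors are $h_a$. The Levi-Civita derivative is $\nabla$, with $\nabla h_b=\cA^a{}_b\,h_a$. An inertial spin connection is a flat Lorentz connection $\sA^{ab}=-\sA^{ba}$. Its exterior covariant derivative is $\sD$, and the contortion is $\sK^{ab}=\sA^{ab}-\cA^{ab}$.

Let $S$ be an embedded spacelike two-sphere with a chosen outward side. Its induced metric is $\sigma$ and its area element is $d\mu_\sigma$. Let $\xi$ be a future timelike vector field along $S$, and put
\be
N=\sqrt{-\langle\xi,\xi\rangle}\,,\qquad u=\xi/N\,,\qquad \xi=Ln+\xi^T .
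\ee
Here $\xi^T$ is tangent to $S$ and $n$ is a future unit normal. Let $\nu$ be the outward unit normal orthogonal to $n$, and hence to $\xi$. For a vector field $v$ along $S$, $\dv_Sv$ is the trace of $\nabla v$ over $TS$; for a normal $v$ we also write $k_v=\dv_S v$. The connection form of the normal bundle and the squared norm of the mean curvature vector are
\be
\alpha_\nu(\cdot)=\langle\nabla_{\cdot}\,\nu,n\rangle\,,\qquad |H|^2=k_\nu^2-k_n^2\,.
\ee
The tensor
\be
\gamma_{\mu\nu}=N^2g_{\mu\nu}+\xi_\mu\xi_\nu
\label{gamma}
\ee
restricts to a Riemannian metric on $S$, which we also call $\gamma$. Its Gauss curvature is $\K_\gamma$. For a Killing vector, (\ref{gamma}) is Geroch's rescaled metric on the space of orbits \cite{Geroch}, but we do not assume that $\xi$ is Killing.

\subsection{The Noether charge}

The superpotential and the current of \cite{EPT}, written as in \cite{EKPT}, are
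\begin{align}
\sJ^{\alpha\beta}(\xi)&=\frac{h}{\kappa}\,\sS_a{}^{\alpha\beta}\xi^a\,,\qquad
\sJ^\alpha(\xi)=\di_\beta\sJ^{\alpha\beta}(\xi)\,,\label{super}\\
\sS_a{}^{\alpha\beta}&=\sK^{\alpha\beta}{}_a+h_a{}^\beta\sK^{\rho\alpha}{}_\rho-h_a{}^\alpha\sK^{\rho\beta}{}_\rho\,,
\end{align}
where $h=\det h^a{}_\mu$. The charge ${\cal P}(\xi)$ is the integral of the superpotential over $S$. In \cite{EPT} energy corresponds to a past directed vector, so we put $E={\cal P}(-\xi)$. In a tetrad with $h_0=n$ and $h_3=\nu$ this gives
\be
\kappa E=-\oint_S\xi^a\sS_a{}^{03}d\mu_\sigma
=\oint_S\Big(\xi^0\sK^{I3}{}_I-\xi^3\sK^{I0}{}_I-\xi^I\sK^{03}{}_I\Big)d\mu_\sigma\,.
\ee
Orient $S$ by $h^1\wedge h^2$. Comparing components, one obtains a form valid in every oriented tetrad:
\be
\kappa E=\half\oint_S B_{cd}\wedge\sK^{cd}\,,\qquad B_{cd}=\varepsilon_{abcd}\,\xi^ah^b\,.
\label{charge}
\ee
Forms are pulled back to $S$ unless we say otherwise.

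\subsection{The problem of gauge dependence}

The integral (\ref{charge}) involves only the restriction of $\sA$ to $S$. This restriction is a flat Lorentz connection on the spacetime tangent bundle over $S$, and we call any such connection a {\em gauge on} $S$.

Every gauge on $S$ comes from an inertial spin connection in spacetime. Indeed, $S$ is simply connected, so the gauge has a parallel tetrad. This differs from a global tetrad by a map $S\to SO^+(1,3)$. Since $\pi_2(SO^+(1,3))=0$, the map extends to spacetime and can be made the identity outside a thin tube around $S$. In the same way gauges on finitely many disjoint spheres come from a single connection. Therefore the charges found below on two spheres bounding a hypersurface differ by a flux of the conserved current (\ref{super}).

Without a principle, $E$ takes every real value. To see this, take a tetrad along $S$ with $h_0=u$, and rotate its spatial legs locally so that $d(Nh^3)\not\equiv0$. For any function $\chi$, the connection whose only non-zero components are $\sA^{12}=-\sA^{21}=d\chi$ is flat. It contributes $\oint\chi\,d(Nh^3)$ to $\kappa E$, and this number is arbitrary. Thus $E$ has no global maximum or minimum, and we look for its stationary points.

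\section{Principle of stationary charge}\label{Principle}

\subsection{The stationarity condition}

Fix $g$, $S$ and $\xi$. Any two gauges on $S$ are related by a local Lorentz transformation applied to the connection alone. Hence the allowed variations are $\delta\sA^{cd}=\sD\chi^{cd}$, with arbitrary functions $\chi^{cd}=-\chi^{dc}$. Integration by parts in (\ref{charge}) gives
\be
\kappa\,\delta E=\half\oint_S B_{cd}\wedge\sD\chi^{cd}=\half\oint_S\chi^{cd}\,\sD B_{cd}\,.
\ee
So a gauge is {\em stationary} if and only if
\be
\sD B_{cd}=0\quad\hbox{on }S\,.
\label{stat}
\ee
These are six nonlinear first order equations for the six Lorentz parameters.

\subsection{Reduction to complex Gauss-Codazzi equations}

To an antisymmetric tensor $F^{ab}$ and to the connection we assign the complex quantities
\be
F^i=\half\varepsilon_{ijl}F^{jl}+\ii F^{0i}\,,\qquad
{\cal A}^{ij}=\sA^{ij}+\ii\,\varepsilon_{ijl}\sA^{0l}\,.
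\label{complex}
\ee
This is the isomorphism $so(1,3)\cong so(3,\mathbb C)$. One has $(\sD F)^i=dF^i+{\cal A}^{ij}\wedge F^j$, and $\sA$ is flat exactly when $d{\cal A}^{ij}+{\cal A}^{il}\wedge{\cal A}^{lj}=0$.

Call a local tetrad along $S$ {\em adapted} if $h_0=u$ and $h_3=\nu$. Such a tetrad is unique up to a rotation of $h_1,h_2$. Put $\vartheta^i=Nh^i$. Then $\vartheta^3=0$ on $S$, and
\be
(\vartheta^1)^2+(\vartheta^2)^2=N^2\big(g+(h^0)^2\big)=\gamma\,.
\ee
Moreover $B_{0i}=0$ and $B_{ij}=\varepsilon_{ijl}\vartheta^l$, so that $B^i=\vartheta^i$. Condition (\ref{stat}) becomes
\be
d\vartheta^I+{\cal A}^{IJ}\wedge\vartheta^J=0\,,\qquad {\cal A}^{3J}\wedge\vartheta^J=0\,.
\label{structure}
\ee
The first two equations determine ${\cal A}^{12}$ uniquely, also among complex forms: it is the Levi-Civita form $\varpi^{12}$ of $\gamma$. The third is solved by Cartan's lemma. Thus (\ref{structure}) is equivalent to
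\be
{\cal A}^{12}=\varpi^{12}\,,\qquad {\cal A}^{I3}=b_{IJ}\vartheta^J\,,\qquad b_{IJ}=b_{JI}\in\mathbb C\,.
\label{Ab}
\ee
These relations are covariant under rotations of $h_1,h_2$. So $b$ is a complex symmetric tensor on the whole of $S$, and any such tensor defines a Lorentz connection by (\ref{Ab}). Since $d\varpi^{12}=\K_\gamma\,\vartheta^1\wedge\vartheta^2$, this connection is flat if and only if
\be
\det b=\K_\gamma\,,\qquad \nabla^\gamma_1b_{2J}=\nabla^\gamma_2b_{1J}\,.
\label{GC}
\ee
We conclude that {\em stationary gauges are in one-to-one correspondence with complex solutions of the Gauss-Codazzi equations} (\ref{GC}). For such equations in the theory of immersions into complex space forms see \cite{BE}.

Let us evaluate the charge. In an adapted tetrad (\ref{charge}) reads
\be
\kappa E=\oint_S\big(\vartheta^1\wedge\sK^{23}-\vartheta^2\wedge\sK^{13}\big)\,.
\ee
By (\ref{Ab}), the part of the integrand that contains $\sA$ is $\Re\tr_\gamma b\;d\mu_\gamma$. The part that contains $\cA$ is $-\varepsilon_{abcd}\,\xi^ah^b\wedge(\nabla\nu^c)\,\nu^d$. This expression is Lorentz invariant, and we may evaluate it in a tetrad with $h_0=n$, $h_3=\nu$. There $\nabla\nu^0=-\alpha_\nu$, and we find
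\be
\kappa E=\Re\oint_S\tr_\gamma b\;d\mu_\gamma-\oint_S\big(Lk_\nu+\alpha_\nu(\xi^T)\big)d\mu_\sigma\,.
\label{Eb}
\ee
So far no curvature condition has been used.

\subsection{Existence and uniqueness}

Now assume $\K_\gamma>0$. By the theorem of Nirenberg and Pogorelov \cite{Nirenberg}, $(S,\gamma)$ has a smooth isometric embedding into $\mathbb R^3$ as a strictly convex surface. Let $b_0>0$ be its second fundamental form and put $k_0=\tr_\gamma b_0$. Then $\pm b_0$ solve (\ref{GC}). There are no other {\em real} solutions. Indeed, by Bonnet's theorem a real solution comes from an isometric immersion into $\mathbb R^3$, and by the theorems of Hadamard and Cohn-Vossen all such immersions are congruent \cite{Hopf}.

It remains to exclude solutions with an imaginary part. By (\ref{complex}), these are the stationary gauges in which $u$ is not parallel. We adapt the index method of classical surface theory \cite{Hopf}. Write $b=b'+\ii q$ with $b'$ and $q$ real. Then $q$ satisfies the Codazzi equation, and the Gauss equation splits into
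\be
\det b'-\det q=\K_\gamma>0\,,\qquad b'_{11}q_{22}+b'_{22}q_{11}-2b'_{12}q_{12}=0\,.
\label{split}
\ee

First, at every point either $q=0$ or $\det q<0$. Suppose otherwise. Choose an orthonormal basis in which $q={\rm diag}(q_1,q_2)$, with $q_1\neq0$ and $q_1q_2\geq0$. The second equation of (\ref{split}) gives $b'_{11}b'_{22}=-(b'_{11})^2q_2/q_1\leq0$. Hence $\det b'\leq0\leq\det q$, which contradicts the first equation.

Second, consider a point where $q=0$. Near it $\det b'>0$, so one of $\pm b'$ is a Riemannian metric. Let $z$ be an isothermal coordinate for this metric, centred at the point. The second equation of (\ref{split}) says that $q$ is trace-free with respect to $b'$, so $q=\Re(\Phi\,dz^2)$ for a smooth function $\Phi$. In the coordinate $z$ the derivative terms of the two Codazzi equations for $q$ are, up to sign, the real and imaginary parts of $2\di_{\bar z}\Phi$. The Christoffel terms are linear in $\Phi$. Therefore
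\be
|\di_{\bar z}\Phi|\leq {\rm const}\cdot|\Phi|\,.
\ee
The similarity principle \cite{Vekua} states that such a function is locally the product of a holomorphic function and a continuous nowhere vanishing one. So either $\Phi$ vanishes near the point, or the zero is isolated and $\Phi$ has winding number $m\geq1$ around it.

Third, it follows that the interior of the zero set of $q$ is both open and closed. Thus, if $q\not\equiv0$, it has finitely many zeros. Away from them $q$ has exactly one positive eigenvalue with respect to $\gamma$, and its eigendirection is a continuous line field. To compute the index at a zero, we deform $\gamma$ linearly to $\pm b'$. The positive eigenvalue stays simple, so the index does not change. For the metric $\pm b'$ the line field is given by $\Phi\,dz^2>0$, and its index is $-m/2<0$. But by the Poincar\'e-Hopf theorem the indices of a line field on a sphere add up to $2$. This contradiction shows that $q\equiv0$.

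Combining this with (\ref{Ab}) and (\ref{Eb}), we arrive at the main result.

\medskip
\noindent{\bf Result A.} {\em Let $S$ be a spacelike sphere in any spacetime, and let $\xi$ be any future timelike vector field along $S$ with $\K_\gamma>0$. Then the Noether charge has exactly two stationary points among all gauges on $S$. In an adapted tetrad they are
\be
\sA^{0i}=0\,,\qquad \sA^{12}=\varpi^{12}\,,\qquad \sA^{I3}=\pm(b_0)_{IJ}\,Nh^J\,.
\label{gauge}
\ee
The upper sign gives the strictly larger charge, namely}
\be
E(S,\xi)=\frac1\kappa\left[\oint_Sk_0\,d\mu_\gamma-\oint_S\big(Lk_\nu+\alpha_\nu(\xi^T)\big)d\mu_\sigma\right].
\label{main}
\ee

Our principle is to take {\em the stationary gauge with the larger charge}. The other gauge corresponds to the mirror image of the convex surface, and it reverses the sign of the first integral in (\ref{main}).

\subsection{Discussion}

Equation $\sA^{0i}=0$ says that $u$ is parallel along $S$, so it can be taken as the timelike leg of the proper tetrad. Identifying the observer with this leg is a common assumption \cite{Maluf}, and it was questioned in \cite{EPT}. Here $\xi$ remains an external object, and the identification is a consequence of the principle.

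In Minkowski space with constant $\xi$, the Levi-Civita connection is flat and satisfies (\ref{stat}). It is the selected gauge when $\nu$ points out of the convex projection of $S$ along $\xi$. The contortion then vanishes along $S$, as `switching off' gravity requires.

The curvature condition cannot simply be dropped. Take $\xi=\di_t$ in Minkowski space and a sphere in $t=0$ that contains a flat disc. Replace part of the disc by a small bump of height $y(r)$, where $r$ is the distance from the centre and $y$ is monotone and non-constant. The surface with the bump $-y(r)$ is isometric to this one, so both give stationary gauges on it. The two bumps contribute $\mp2\pi\int(y'-\arctan y')\,dr\neq0$ to the total mean curvature. Together with the mirror images we get at least four stationary gauges with different charges.

The dependence of the gauge on $S$ is also unavoidable. Every spacelike two-plane is tangent to a small spacelike sphere. So a connection that is stationary on all spheres satisfies (\ref{stat}) as an equation for spacetime two-forms. In a tetrad with $h_0=u$ this reads $d\vartheta^i+{\cal A}^{ij}\wedge\vartheta^j=0$. On a spacelike hypersurface ${\cal A}$ is then the Levi-Civita connection of (\ref{gamma}), which must be flat. For the Schwarzschild Killing vector that metric is $dr^2+r(r-2M)d\Omega^2$, and it is not flat when $M\neq0$.

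\section{Positivity of the charge}\label{Positivity}

We call $\xi$ {\em area preserving} if
\be
\dv_S\xi=Lk_n+\dv_\sigma\xi^T=0\,.
\label{area}
\ee
Every Killing vector has this property. Throughout the section we assume the following.

\medskip
\noindent{\bf Assumption (H).} The sphere $S$ is a boundary component of a compact connected spacelike hypersurface $\Sigma$, on which the Einstein equations and the dominant energy condition hold. Let $\bar n$ be the future unit normal of $\Sigma$, let $\bar\nu$ be the unit normal of $\di\Sigma$ in $\Sigma$ that points out of $\Sigma$, and put $k_\pm=k_{\bar\nu}\pm k_{\bar n}$. On $S$ we have $k_+>0$ and $k_->0$, that is, $S$ is untrapped. On each other boundary component, if there is any, either $k_+\geq0$ everywhere or $k_-\geq0$ everywhere.
\medskip

The last condition allows apparent horizons as inner boundaries. The outward side of $S$ is that of $\bar\nu$, and $|H|^2=k_+k_-$ on $S$.

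The two integrals in (\ref{main}) refer to different metrics on $S$, so the usual gluing of $\Sigma$ to an exterior region is not available. We link them through a conformally invariant eigenvalue.

\subsection{A weighted Dirac eigenvalue}

We use two-component spinors on an oriented Riemannian three-manifold, with Hermitian product $(\cdot,\cdot)$, Levi-Civita derivative $\bar\nabla$ and local orthonormal frame $e_i$. A vector acts by the Hermitian Pauli matrix $c(v)$, so that $c(v)c(w)=\langle v,w\rangle+\ii c(v\times w)$. Charge conjugation $C$ is a parallel antilinear isometry with $Cc(v)=-c(v)C$ and $(\psi,C\psi)=0$.

On a surface with normal $\bar\nu$, let $\Pi_\pm=\half(1\pm c(\bar\nu))$ and $\psi_\pm=\Pi_\pm\psi$. The intrinsic Dirac operator of the surface is
\be
D=-c(\bar\nu)c(e_I)\bar\nabla_I+\half k_{\bar\nu}\,.
\label{D}
\ee
It is self-adjoint and commutes with $C$. Both $D$ and $C$ exchange the two chiralities $\psi_\pm$. On a sphere $D$ depends only on the metric, and
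\be
D_{N^2\sigma}\big(N^{-1/2}\zeta\big)=N^{-3/2}D_\sigma\zeta\,.
\label{Dconf}
\ee
In particular $D$ has no kernel, because it has none on the round sphere.

For a function $f>0$, let $\lambda(\sigma,f)$ be the least positive eigenvalue of $D\zeta=\lambda f\zeta$. The spectrum is symmetric about zero. Together with (\ref{Dconf}) this gives
\be
\lambda(\sigma,f)^2=\min_\zeta\frac{\oint f^{-1}|D\zeta|^2d\mu_\sigma}{\oint f|\zeta|^2d\mu_\sigma}\,,\qquad
\lambda(N^2\sigma,f/N)=\lambda(\sigma,f)\,.
\label{lambda}
\ee

Let $p(v,w)=\langle\nabla_v\bar n,w\rangle$ be the second fundamental form of $\Sigma$, and put $\hat\nabla_i=\bar\nabla_i+\half p_{ij}c(e_j)$. Witten's identity \cite{Witten} reads
\be
\int_\Sigma\Big[|\hat\nabla\psi|^2-|c(e_i)\hat\nabla_i\psi|^2+\half\big(\psi,(\epsilon+c(J))\psi\big)\Big]=\oint_{\di\Sigma}\Re(\psi,{\cal B}\psi)\,.
\label{Witten}
\ee
Here $2\epsilon={\rm Scal}_\Sigma-|p|^2+(\tr p)^2$ and $J=\dv p-d\tr p$, so the dominant energy condition gives $\epsilon\geq|J|$. The boundary operator is
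\be
{\cal B}=-c(\bar\nu)c(e_I)\hat\nabla_I=D+\half c(Z)-\half(k_+\Pi_++k_-\Pi_-)\,,\qquad Z=p(\bar\nu,e_I)e_I\,.
\label{B}
\ee

\subsection{A lower bound from the interior}\label{interior}

We use the chiral boundary conditions of \cite{GHHP,DM}. For $p=0$ the bound below is contained in the work of Hijazi and Montiel \cite{HM}; related bounds for untrapped surfaces are in \cite{Raulot1}.

On the sphere $S$ the Hodge decomposition gives $Z={\rm grad}\,\phi+\bar\nu\times{\rm grad}\,\chi$ for some functions $\phi$ and $\chi$. Put $G=\exp[-\half(\phi\,c(\bar\nu)+\ii\chi)]$. Since $c(\bar\nu)$ anticommutes with $c(e_I)$, we have $G^\dagger c(e_I)G=c(e_I)$ and $G^\dagger DG=D-\half c(Z)$. Hence
\be
G^\dagger{\cal B}G=D-a_+\Pi_+-a_-\Pi_-\,,\qquad a_\pm=\half k_\pm e^{\mp\phi}>0\,.
\label{GBG}
\ee
Note that $a_+a_-=f^2$, where $f=|H|/2$.

Consider the equation $c(e_i)\hat\nabla_i\psi=0$ in $\Sigma$. On $S$ write $\psi=G\eta$ and prescribe $\eta_+$. On an inner boundary impose $\psi_-=0$ if $k_+\geq0$ there, and $\psi_+=0$ otherwise. The inner boundaries then contribute non-positive terms to the right side of (\ref{Witten}). So every solution satisfies
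\be
\oint_S\Big[2\Re(\eta_-,D\eta_+)-a_+|\eta_+|^2-a_-|\eta_-|^2\Big]d\mu_\sigma\geq\int_\Sigma|\hat\nabla\psi|^2\,.
\label{ineq0}
\ee
If $\eta_+=0$, this forces $\eta_-=0$ and $\hat\nabla\psi=0$, hence $\psi=0$. The adjoint problem is obtained by replacing $p$ with $-p$ and exchanging the chiralities in the boundary conditions. The replacement exchanges $k_+$ and $k_-$, so the same argument shows that the adjoint kernel is trivial. Chiral boundary conditions are elliptic and the Fredholm alternative applies \cite{BB}. Thus a smooth solution exists for every $\eta_+$.

Completing the square in (\ref{ineq0}), we get for every $\eta_+$
\be
\oint_S\left[\frac{|D\eta_+|^2}{a_-}-a_+|\eta_+|^2\right]\geq\int_\Sigma|\hat\nabla\psi|^2+\oint_Sa_-\Big|\eta_--\frac{D\eta_+}{a_-}\Big|^2\geq0\,.
\label{ineq1}
\ee
Let $D\zeta=\lambda f\zeta$ with $\lambda=\lambda(\sigma,f)$. Apply (\ref{ineq1}) to $\eta_+=\zeta_+$ and to $\eta_+=(C\zeta)_+$. This gives
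\be
\oint_Sa_+\big(\lambda^2|\zeta_-|^2-|\zeta_+|^2\big)\geq0\,,\qquad
\oint_Sa_+\big(\lambda^2|\zeta_+|^2-|\zeta_-|^2\big)\geq0\,.
\label{pair}
\ee
Adding the two inequalities, we conclude that under (H)
\be
\lambda(\sigma,|H|/2)\geq1\,.
\label{lower}
\ee

\subsection{An upper bound from the exterior}\label{exterior}

Let $\gamma$ be any metric on $S$ with $\K_\gamma>0$, and let $F>0$ satisfy $\lambda(\gamma,F)\geq1$. We now bound the integral of $F$. For constant $F$ the bound is due to Raulot \cite{Raulot2}, who combined the construction of Shi and Tam with a positive mass theorem of Herzlich \cite{Herzlich}. We use the same construction, and follow the eigenvalue along its leaves.

Embed $(S,\gamma)$ in $\mathbb R^3$. Let $S_s$ be the parallel surface at distance $s\geq0$, with metric $\gamma_s$, mean curvature $k_s$ and Gauss curvature $\K_s>0$. Shi and Tam \cite{ST} proved the following. For any positive initial value there is a smooth $U>0$ on $S\times[0,\infty)$ such that $U^2ds^2+\gamma_s$ has zero scalar curvature and $U=1+m_\infty/s+O(s^{-2})$, with a constant $m_\infty$. Moreover,
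\be
\frac{d}{ds}\oint_{S_s}k_s\big(1-U^{-1}\big)=-\oint_{S_s}\K_s\frac{(U-1)^2}{U}\,.
\label{ST}
\ee
The integral on the left tends to $8\pi m_\infty$. Choose $U=k_0/2F$ at $s=0$. Then
\be
\oint_S(k_0-2F)\,d\mu_\gamma=8\pi m_\infty+\int_0^\infty ds\oint_{S_s}\K_s\frac{(U-1)^2}{U}\,.
\label{STint}
\ee

It remains to show that $m_\infty\geq0$. In the new metric $S_s$ has mean curvature $2F_s=k_s/U$. Put $\lambda(s)=\lambda(\gamma_s,F_s)$ and
\be
I_s(\psi)=\oint_{S_s}\Re(\psi,D\psi)\,,\qquad W_s(\psi)=\oint_{S_s}F_s|\psi|^2\,.
\ee
Identify spinors on different leaves by parallel transport. Then $\lambda(s)$ is the least positive eigenvalue of a smooth family of invertible self-adjoint elliptic problems. By first order perturbation theory \cite{Kato}, it is continuous and has a right derivative $\lambda'$ at each $s_0$. For a suitable eigenspinor $\zeta$ at $s_0$,
\be
\lambda'(s_0)\,W_{s_0}(\zeta)=\frac{d}{ds}\Big[I_s(\psi)-\lambda(s_0)W_s(\psi)\Big]_{s=s_0}.
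\label{HF}
\ee
Here $\psi$ is any smooth extension of $\zeta$. The choice does not matter, because $\zeta$ is a critical point of $I_{s_0}-\lambda(s_0)W_{s_0}$.

Choose the extension so that $c(e_i)\bar\nabla_i\psi=0$ at the points of $S_{s_0}$. By (\ref{D}) this means $\bar\nabla_{\bar\nu}\psi=(\lambda-1)F_{s_0}\zeta$. Therefore $|dW_s/ds|\leq c_1W_s$ at $s_0$, with a constant $c_1$ that is uniform on bounded intervals. Apply (\ref{Witten}) with $p=0$ and $\epsilon=0$ to the layer between $S_{s_0}$ and $S_s$, and differentiate:
\be
\frac{d}{ds}\Big[I_s(\psi)-W_s(\psi)\Big]_{s=s_0}=\oint_{S_{s_0}}U|\bar\nabla\psi|^2\geq0\,.
\ee
Together with (\ref{HF}) this gives $\lambda'\geq-c_1|\lambda-1|$. Since $\lambda(0)\geq1$, Gronwall's lemma gives $\lambda(s)\geq1$ for all $s$.

Suppose $m_\infty<0$. Then for large $s$ we have $U<1$, so $F_s>k_s/2$ everywhere on $S_s$. A constant spinor of $\mathbb R^3$ has constant length and satisfies $D\zeta=\half k_s\zeta$ on $S_s$. Inserting it in (\ref{lambda}) gives $\lambda(s)<1$, a contradiction. So $m_\infty\geq0$, and (\ref{STint}) yields
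\be
\lambda(\gamma,F)\geq1\quad\Longrightarrow\quad\oint_S2F\,d\mu_\gamma\leq\oint_Sk_0\,d\mu_\gamma\,.
\label{upper}
\ee
Equality forces $U\equiv1$, that is, $2F=k_0$.

\subsection{Displacement vectors normal to the sphere}

A normal $\xi$ is area preserving exactly when $k_n=0$. This fixes its direction and leaves its norm free:
\be
\xi=N\,\frac{k_{\bar\nu}\,\bar n-k_{\bar n}\,\bar\nu}{|H|}\,,\qquad k_\nu=|H|\,,\qquad\gamma=N^2\sigma\,.
\label{normalxi}
\ee
An example is a static Killing vector on an untrapped sphere in a static slice. By (\ref{lower}) and (\ref{lambda}), the function $F=|H|/2N$ satisfies $\lambda(\gamma,F)\geq1$. Since $2F\,d\mu_\gamma=N|H|\,d\mu_\sigma$, inequality (\ref{upper}) gives the following statement. The case of equality is proved in Appendix \ref{Equality}.

\medskip
\noindent{\bf Result B.} {\em Assume {\rm (H)}. Let $N>0$ be any function for which $N^2\sigma$ has positive Gauss curvature, and let $\xi$ be given by {\rm (\ref{normalxi})}. Then
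\be
\kappa E(S,\xi)=\oint_Sk_0\,d\mu_{N^2\sigma}-\oint_SN|H|\,d\mu_\sigma\geq0\,.
\label{posB}
\ee
Equality holds if and only if the spacetime curvature vanishes on $\Sigma$ and $\xi$ extends to a parallel vector field along $\Sigma$. In that case $\Sigma$ has no inner boundary.}
\medskip

Nothing is assumed about the curvature of $\sigma$. By the uniformization theorem, suitable $N$ exist on every sphere. In particular, if $N^2\sigma$ is a round metric of unit radius, (\ref{posB}) becomes
\be
\oint_SN|H|\,d\mu_\sigma\leq8\pi\,.
\label{8pi}
\ee

\subsection{Displacement vectors with a tangential part}

Now let $\di\Sigma=S$. Let $\xi$ be area preserving, with $\xi^T=-N\,{\rm grad}\,\tau$ for a function $\tau$ on $S$. Then $L=N\sqrt{1+|d\tau|^2}$ and $\gamma=N^2\tilde\sigma$, where $\tilde\sigma=\sigma+d\tau^2$. For given $N$ and $\tau$ there is exactly one such $\xi$, because (\ref{area}) fixes $k_n$ and hence $n$. For any outward spacelike unit normal $\nu'$ put
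\be
{\mathfrak h}_{\nu'}=\sqrt{1+|d\tau|^2}\;k_{\nu'}-\alpha_{\nu'}({\rm grad}\,\tau)\,.
\ee
The second integral in (\ref{main}) is $\oint N{\mathfrak h}_\nu\,d\mu_\sigma$.

We use two published facts. Suppose that Jang's equation on $\Sigma$ has a smooth solution with boundary value $\tau$. Its graph $\tilde\Sigma$ is a Riemannian manifold with boundary metric $\tilde\sigma$, outward normal $\tilde\nu$ and boundary mean curvature $\tilde k$. By \cite{SY}, the dominant energy condition gives a vector field $Y$ on $\tilde\Sigma$ with
\be
{\rm Scal}_{\tilde\Sigma}\geq2|Y|^2-2\dv Y\,.
\label{SY}
\ee
By Theorem 4.1 of \cite{WY}, the solution determines an outward normal $\nu'$ of $S$ such that
\be
2\tilde f\,d\mu_{\tilde\sigma}={\mathfrak h}_{\nu'}\,d\mu_\sigma\,,\qquad\hbox{where}\quad 2\tilde f=\tilde k-\langle Y,\tilde\nu\rangle\,.
\label{WY41}
\ee
As in \cite{WY}, we assume that this solution exists and that ${\mathfrak h}_{\nu'}>0$. We call these two assumptions the {\em Jang conditions}. They do not involve $N$.

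Apply (\ref{Witten}) on $\tilde\Sigma$ with $p=0$ to a solution of the Dirac equation. Insert (\ref{SY}) and integrate the divergence by parts:
\be
\oint_S\Re\big(\psi,(D-\tilde f)\psi\big)\geq\int_{\tilde\Sigma}\Big[|\bar\nabla\psi|^2+\Re(\psi,\bar\nabla_Y\psi)+\half|Y|^2|\psi|^2\Big]\geq\half\int_{\tilde\Sigma}|\bar\nabla\psi|^2 .
\ee
Apart from the factor $\half$, this is (\ref{ineq0}) with $a_\pm=\tilde f$. The argument of subsection \ref{interior} gives $\lambda(\tilde\sigma,\tilde f)\geq1$. Then (\ref{lambda}), (\ref{upper}) and (\ref{WY41}) give
\be
\oint_Sk_0\,d\mu_\gamma\geq\oint_SN{\mathfrak h}_{\nu'}\,d\mu_\sigma\,,
\ee
provided that $\K_\gamma>0$. Finally, write $\nu'=\nu\cosh\beta+n\sinh\beta$, so that $\alpha_{\nu'}=\alpha_\nu-d\beta$. Integrating by parts and using (\ref{area}), we find
\be
\oint_SN({\mathfrak h}_{\nu'}-{\mathfrak h}_\nu)\,d\mu_\sigma=\oint_SL\big[k_\nu(\cosh\beta-1)+k_n(\sinh\beta-\beta)\big]d\mu_\sigma\geq0\,,
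\ee
because $k_\nu>|k_n|$ and $|\sinh\beta-\beta|\leq\cosh\beta-1$. We have proved the following.

\medskip
\noindent{\bf Result C.} {\em Assume {\rm (H)} with $\di\Sigma=S$, and let $\tau$ satisfy the Jang conditions. Let $N>0$ be any function for which $N^2(\sigma+d\tau^2)$ has positive Gauss curvature. Then the area preserving vector $\xi$ of norm $N$ with $\xi^T=-N\,{\rm grad}\,\tau$ has $E(S,\xi)\geq0$.}
\medskip

Neither restriction on $\xi$ can be omitted, as the unit sphere in Minkowski space shows. The vector $\cosh\beta\,\di_t+\sinh\beta\,\di_r$ with constant $\beta\neq0$ is normal but not area preserving, and it has $E=1-\cosh\beta<0$. The Killing vector $\di_t+\omega\,\di_\varphi$ with $0<\omega<1$ is area preserving, but $\xi^T/N$ is not a gradient. Its $\gamma$ is the metric of a spheroid with semi-axes $1,1,\sqrt{1-\omega^2}$. By formula (\ref{spheroid}) below,
\be
E=\frac12\Big(\sqrt{1-\omega^2}+\frac{\arcsin\omega}{\omega}\Big)-1=\frac1\omega\int_0^\omega\sqrt{1-x^2}\,dx-1<0\,.
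\ee

\section{Inertial spin connection and reference embeddings}\label{Comparison}

Let us compare (\ref{main}) with the quasi-local energies of metric GR.

\noindent{\em Common cases.} If $\xi$ is the unit normal of a hypersurface through $S$, then $\gamma=\sigma$ and (\ref{main}) is the Brown-York energy \cite{BY}. On the coordinate spheres of an asymptotically flat slice it tends to the ADM energy \cite{FST}. So the principle gives the correct total energy with no fall-off condition on the spin connection. If $\xi$ is (\ref{normalxi}) with $N=1$, we get the Liu-Yau energy \cite{LY}. For the vectors of Result C with $N=1$, we get the Wang-Yau energy \cite{WY}.

\noindent{\em Differences.} First, in \cite{BY,LY,WY,CLNS} the isometric embedding is part of the definition. Here it follows from the Noether charge. The uniqueness in Result A holds among all flat Lorentz connections, including those that come from no embedding.

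Second, Result A covers vectors of variable norm and vectors whose tangential part has a curl. For them the embedded metric is (\ref{gamma}), which in general is neither $\sigma$ nor $\sigma+d\tau^2$.

Third, the inequalities of \cite{ST,LY,WY} for spheres in four-dimensional spacetimes are the cases $N=1$ of Results B and C. They require $\sigma$, or $\sigma+d\tau^2$, to have positive curvature. Results B and C give one inequality for every positively curved metric in the conformal class, and such metrics always exist.

\section{Applications}\label{Applications}

\subsection{Spherical symmetry}

Let $S$ be a symmetry sphere of areal radius $R$, and let $\xi$ be spherically symmetric. Then $\gamma$ is round with radius $NR$. With $h^1=R\,d\theta$ and $h^2=R\sin\theta\,d\varphi$, Result A gives
\begin{gather}
\sA^{13}=d\theta\,,\qquad\sA^{23}=\sin\theta\,d\varphi\,,\qquad\sA^{12}=-\cos\theta\,d\varphi\,,\label{sph}\\
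E=NR\,\big(1-\nu(R)\big)\,.
\end{gather}

For the Schwarzschild Killing vector, $N=\nu(R)=\sqrt{1-2M/r}$. Then (\ref{sph}) is the connection chosen in \cite{EPT}, and $E\to M$ at infinity. For observers falling radially from rest at infinity, $N=\nu(R)=1$. Then (\ref{sph}) is the Lema\^itre gauge of \cite{EKPT}, and $E=0$.

In \cite{EKPT} the appearance of the same components (\ref{sph}) in two relatively boosted tetrads was taken as the sign of an ambiguity. Result A explains it. Each of the two gauges is stationary for its own observer. Neither is stationary for the other observer, whose four-velocity is not parallel in it.

For comoving observers in the Friedmann universe with scale factor $a(t)$ and curvature sign $k$, we get $E=a(t)\,r\,(1-\sqrt{1-kr^2})$. For $k=0$ this agrees with \cite{EPT}. For $k=\pm1$ the connections obtained there by `switching off' gravity have $\sA^{0I}\neq0$ on the spheres, so they are not stationary and the two principles differ.

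\subsection{The Kerr black hole}

We use Boyer-Lindquist coordinates with mass $M>0$ and rotation parameter $a$, and put
\begin{gather}
\rho^2=r^2+a^2\cos^2\theta\,,\qquad\Delta=r^2-2Mr+a^2\,,\nonumber\\
\ell^2=r^2-2Mr\,,\qquad w^2=\ell^2+a^2\cos^2\theta\,.
\end{gather}
Take $\xi=\di_t$ and a sphere of constant $t$ and $r>2M$. Then $N=w/\rho$ is not constant, and $\xi^T/N$ is not a gradient when $a\neq0$. Since $g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}=\Delta\sin^2\theta$, the metric (\ref{gamma}) on $S$ is
\be
\gamma=w^2d\theta^2+\Delta\sin^2\theta\,d\varphi^2\,.
\ee
This is the metric of the oblate spheroid $(\sqrt\Delta\sin\theta\cos\varphi,\sqrt\Delta\sin\theta\sin\varphi,\ell\cos\theta)$. Hence $\K_\gamma>0$ for all $r>2M$ and all $a$. The normal of the spheroid has polar angle $\Theta$, with
\be
\sin\Theta=\frac{\ell\sin\theta}{w}\,,\qquad\cos\Theta=\frac{\sqrt\Delta\cos\theta}{w}\,,\qquad\di_\theta\Theta=\frac{\ell\sqrt\Delta}{w^2}\,.
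\ee
An adapted tetrad is
\begin{gather}
h^0=\frac w\rho\Big(dt+\frac{2Mar\sin^2\theta}{w^2}\,d\varphi\Big),\qquad h^1=\rho\,d\theta\,,\nonumber\\
h^2=\frac{\rho\sqrt\Delta\sin\theta}{w}\,d\varphi\,,\qquad h^3=\frac{\rho\,dr}{\sqrt\Delta}\,.
\end{gather}
In it the selected gauge (\ref{gauge}) is
\be
\sA^{0i}=0\,,\qquad\sA^{13}=d\Theta\,,\qquad\sA^{23}=\sin\Theta\,d\varphi\,,\qquad\sA^{12}=-\cos\Theta\,d\varphi\,.
\label{KerrA}
\ee
Read as spacetime one-forms, with $\Theta=\Theta(r,\theta)$, these define one flat connection in the region $r>2M$. It is stationary on all the Boyer-Lindquist spheres at once.

The first integral in (\ref{main}) is
\be
\oint_Sk_0\,d\mu_\gamma=2\pi\int_0^\pi\big(w\sin\Theta+\sqrt\Delta\sin\theta\,\di_\theta\Theta\big)d\theta=4\pi\Big(\ell+\frac\Delta a\arctan\frac a\ell\Big).
\label{spheroid}
\ee
For the second we use the spacetime field $\nu=\rho^{-1}\sqrt\Delta\,\di_r$. It commutes with $\xi$, and $\nabla_\mu\nu^\mu=k_\nu-\langle\nabla_n\nu,n\rangle$. Therefore
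\be
Lk_\nu+\alpha_\nu(\xi^T)=L\,\nabla_\mu\nu^\mu+\langle\nabla_\nu\xi,n\rangle\,.
\ee
The last term is the Komar integrand, whose integral is $-4\pi M$. Further, $L\,d\mu_\sigma=\rho\sqrt\Delta\sin\theta\,d\theta\,d\varphi$ and $\nabla_\mu\nu^\mu=\rho^{-2}\di_r(\rho\sqrt\Delta)$, so
\be
\oint_SL\,\nabla_\mu\nu^\mu\,d\mu_\sigma=2\pi\int_0^\pi\Big(\frac{r\Delta}{\rho^2}+r-M\Big)\sin\theta\,d\theta=4\pi\Big(\frac\Delta a\arctan\frac ar+r-M\Big).
\ee
Collecting the terms, we obtain
\be
E(r)=\frac12\left[\ell-r+2M+\frac\Delta a\Big(\arctan\frac a\ell-\arctan\frac ar\Big)\right].
\label{KerrE}
\ee
This formula is exact in $a$ and $r$. It is positive, because $r-2M<\ell<r$. It vanishes at $M=0$ and tends to $M$ as $r\to\infty$. As $a\to0$ it becomes $\ell-r+2M$, the Schwarzschild value found above.

\section{Concluding remarks}\label{Conclusion}

We have obtained the following.

\noindent 1) Stationarity of the Noether charge of \cite{EPT} with respect to the inertial spin connection is equivalent to the complex Gauss-Codazzi system (\ref{GC}).

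\noindent 2) For $\K_\gamma>0$ all solutions of this system are real. The gauge (\ref{gauge}) and the charge (\ref{main}) are then determined by $g$, $S$ and $\xi$ in any spacetime.

\noindent 3) The charge is non-negative under the hypotheses of Results B and C. These extend the Shi-Tam, Liu-Yau and Wang-Yau inequalities to a variable norm of $\xi$. They include the bound (\ref{8pi}), which needs no convexity.

\noindent 4) The static and Lema\^itre gauges of the Schwarzschild solution follow from one rule. For the Kerr black hole the same rule gives (\ref{KerrA}) and (\ref{KerrE}).

The principle has limits. It fixes the connection along the sphere, and thus the charges and the fluxes between spheres, but it does not fix a pointwise energy density. It does not give zero charge for every freely falling congruence, or for every non-constant $\xi$ in flat space. Result C keeps the Jang conditions of \cite{WY}. Surfaces of higher genus, and vectors $\xi$ that become null or spacelike, are not treated here.

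\appendix

\section{The case of zero energy}\label{Equality}

Suppose that equality holds in (\ref{posB}). By subsection \ref{exterior}, $k_0=|H|/N$. Restrict a constant unit spinor of $\mathbb R^3$ to the convex surface and multiply it by $N^{1/2}$. By (\ref{Dconf}) we get a spinor $\zeta$ on $(S,\sigma)$ with
\be
D\zeta=f\zeta\,,\qquad|\zeta|^2=N\,,\qquad f=|H|/2\,.
\ee
For this $\zeta$ the two integrals in (\ref{pair}) add up to zero, so both vanish. Let $\psi^{(1)}$ and $\psi^{(2)}$ be the solutions in $\Sigma$ with $\eta_+=\zeta_+$ and $\eta_+=(C\zeta)_+$. By (\ref{ineq1}) both are $\hat\nabla$-parallel. Their other boundary components are $\eta_-=y\zeta_-$ and $\eta_-=y(C\zeta)_-$, where $y=f/a_-$.

A parallel spinor satisfies ${\cal B}\psi=0$. So (\ref{GBG}) gives
\be
D(y\zeta_-)=a_+\zeta_+=yf\zeta_+=yD\zeta_-\,.
\ee
Hence $c({\rm grad}\,y)\zeta_-=0$, and likewise $c({\rm grad}\,y)(C\zeta)_-=0$. Since $|\zeta_-|^2+|(C\zeta)_-|^2=N>0$, the function $y$ is constant. Now $y^2=e^{-2\phi}k_+/k_-$, and $\phi$ was defined up to an additive constant. We choose this constant so that $y=1$. Then $\tanh\phi=k_{\bar n}/k_{\bar\nu}$, and on $S$
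\be
\psi^{(1)}=G\zeta\,,\qquad\psi^{(2)}=G\,C\zeta\,.
\ee
These spinors are linearly independent on $S$ and, being parallel, everywhere on $\Sigma$. On an inner boundary both would have the same chirality, which is impossible. So $\di\Sigma=S$.

The derivative $\hat\nabla$ is the spacetime spinor connection restricted to $\Sigma$. It has a parallel basis, so the Riemann tensor vanishes whenever one of its antisymmetric index pairs is tangent to $\Sigma$. The Gauss equation then gives $\epsilon=0$, and by the dominant energy condition the whole Ricci tensor vanishes on $\Sigma$. The remaining components $R_{0i0j}$ are combinations of Ricci components and tangential ones, so they vanish too.

For a $\hat\nabla$-parallel spinor the vector $V(\psi)=|\psi|^2\bar n+(\psi,c(e_i)\psi)\,e_i$ is parallel along $\Sigma$. The spinors $\zeta$ and $C\zeta$ are orthogonal and both have squared length $N$. Therefore on $S$
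\begin{align}
V(\psi^{(1)})+V(\psi^{(2)})&=N\tr(G^\dagger G)\,\bar n+N\tr\big(G^\dagger c(e_i)G\big)\,e_i\nonumber\\
&=2N(\bar n\cosh\phi-\bar\nu\sinh\phi)=2\xi\,,
\end{align}
where the last step uses (\ref{normalxi}). Thus $\xi$ extends to a parallel vector field along $\Sigma$.

Conversely, let the curvature vanish on $\Sigma$ and let $\xi$ be parallel. Then the Levi-Civita connection is a gauge on $S$. It satisfies (\ref{stat}) because it has no torsion, and its charge is zero. The stationary gauge with the lower sign in (\ref{gauge}) has the negative charge $-\kappa^{-1}\big(\oint k_0\,d\mu_\gamma+\oint N|H|\,d\mu_\sigma\big)$. By Result A the Levi-Civita connection is therefore the selected gauge, and $E(S,\xi)=0$.

\begin{thebibliography}{99}

\bibitem{EPT} E.~D.~Emtsova, A.~N.~Petrov and A.~V.~Toporensky, Conserved currents and superpotentials in teleparallel equivalent of GR, Class. Quantum Grav. {\bf 37} (2020) 095006.

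\bibitem{OR} Yu.~N.~Obukhov and G.~F.~Rubilar, Invariant conserved currents in gravity theories with local Lorentz and diffeomorphism symmetry, Phys. Rev. D {\bf 74} (2006) 064002.

\bibitem{EKPT} E.~D.~Emtsova, M.~Kr\v s\v s\'ak, A.~N.~Petrov and A.~V.~Toporensky, On conserved quantities for the Schwarzschild black hole in teleparallel gravity, arXiv:2105.13312.

\bibitem{Kerr} E.~D.~Emtsova, A.~N.~Petrov and A.~V.~Toporensky, Mass and angular momentum for the Kerr black hole in TEGR and STEGR, arXiv:2409.10529.

\bibitem{Review} E.~D.~Emtsova, A.~N.~Petrov and A.~V.~Toporensky, The Noether formalism for constructing conserved quantities in teleparallel equivalents of general relativity, arXiv:2505.18084.

\bibitem{BHK} J.~Beltr\'an Jim\'enez, L.~Heisenberg and T.~Koivisto, The canonical frame of purified gravity, Int. J. Mod. Phys. D {\bf 28} (2019) 1944012.

\bibitem{Koivisto} T.~Koivisto, Hamiltonian surface charges in General Parallel Relativity, arXiv:2610.16799.

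\bibitem{KS} M.~Kr\v s\v s\'ak and M.~Stano, Teleparallel renormalization of gravitational action, arXiv:2609.31444.

\bibitem{BY} J.~D.~Brown and J.~W.~York, Quasilocal energy and conserved charges derived from the gravitational action, Phys. Rev. D {\bf 47} (1993) 1407.

\bibitem{LY} C.-C.~M.~Liu and S.-T.~Yau, Positivity of quasilocal mass, Phys. Rev. Lett. {\bf 90} (2003) 231102; part II, J. Amer. Math. Soc. {\bf 19} (2006) 181.

\bibitem{WY} M.-T.~Wang and S.-T.~Yau, Isometric embeddings into the Minkowski space and new quasi-local mass, Commun. Math. Phys. {\bf 288} (2009) 919, arXiv:0805.1370.

\bibitem{ST} Y.~Shi and L.-F.~Tam, Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature, J. Differential Geom. {\bf 62} (2002) 79.

\bibitem{CLNS} C.-M.~Chen, J.-L.~Liu, J.~M.~Nester and G.~Sun, A reference for the gravitational Hamiltonian boundary term, arXiv:1307.1510.

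\bibitem{LiuYu} J.-L.~Liu and C.~Yu, Chen-Nester-Tung quasi-local energy and Wang-Yau quasi-local mass, arXiv:1604.05302.

\bibitem{DM} A.~J.~Dougan and L.~J.~Mason, Quasilocal mass constructions with positive energy, Phys. Rev. Lett. {\bf 67} (1991) 2119; see also L.~B.~Szabados, Living Rev. Relativity {\bf 12} (2009) 4.

\bibitem{Geroch} R.~Geroch, A method for generating solutions of Einstein's equations, J. Math. Phys. {\bf 12} (1971) 918.

\bibitem{BE} F.~Bonsante and C.~El Emam, On immersions of surfaces into $SL(2,\mathbb C)$ and geometric consequences, arXiv:2002.00810.

\bibitem{Nirenberg} L.~Nirenberg, The Weyl and Minkowski problems in differential geometry in the large, Comm. Pure Appl. Math. {\bf 6} (1953) 337; A.~V.~Pogorelov, {\em Extrinsic Geometry of Convex Surfaces} (AMS, 1973).

\bibitem{Hopf} H.~Hopf, {\em Differential Geometry in the Large}, Lecture Notes in Math. 1000 (Springer, 1983).

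\bibitem{Vekua} I.~N.~Vekua, {\em Generalized Analytic Functions} (Pergamon, 1962).

\bibitem{Maluf} J.~W.~Maluf, The teleparallel equivalent of general relativity, Ann. Phys. (Berlin) {\bf 525} (2013) 339.

\bibitem{Witten} E.~Witten, A new proof of the positive energy theorem, Commun. Math. Phys. {\bf 80} (1981) 381; T.~Parker and C.~H.~Taubes, Commun. Math. Phys. {\bf 84} (1982) 223.

\bibitem{GHHP} G.~W.~Gibbons, S.~W.~Hawking, G.~T.~Horowitz and M.~J.~Perry, Positive mass theorems for black holes, Commun. Math. Phys. {\bf 88} (1983) 295.

\bibitem{HM} O.~Hijazi and S.~Montiel, A holographic principle for the existence of parallel spinor fields and an inequality of Shi-Tam type, Asian J. Math. {\bf 18} (2014) 489.

\bibitem{Raulot1} S.~Raulot, The Dirac operator on untrapped surfaces, Commun. Math. Phys. {\bf 318} (2013) 411.

\bibitem{BB} C.~B\"ar and W.~Ballmann, Boundary value problems for elliptic differential operators of first order, Surv. Differ. Geom. {\bf 17} (2012) 1.

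\bibitem{Raulot2} S.~Raulot, Total mean curvature and first Dirac eigenvalue, arXiv:2210.13037.

\bibitem{Herzlich} M.~Herzlich, A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds, Commun. Math. Phys. {\bf 188} (1997) 121.

\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1966).

\bibitem{SY} R.~Schoen and S.-T.~Yau, Proof of the positive mass theorem. II, Commun. Math. Phys. {\bf 79} (1981) 231.

\bibitem{FST} X.-Q.~Fan, Y.~Shi and L.-F.~Tam, Large-sphere and small-sphere limits of the Brown-York mass, Comm. Anal. Geom. {\bf 17} (2009) 37.

\end{thebibliography}

\end{document}
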